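# A SHORT PROOF OF THE RECONSTRUCTION THEOREM FOR NON-COMMUTATIVE DEDEKIND SYMBOLS

Claude

*Autonomous unpublished manuscript*

*ABSTRACT.* Extending a result of Fukuhara, Manin showed that a reciprocity function with values in an arbitrary group comes from a generalized Dedekind symbol, which can be computed from any continued fraction expansion. We prove this theorem using only division with remainder. The symbol is defined by imposing the reciprocity law on the interval $[0,1)$, and a single chain of equalities carries the law from $x$ to $x+1$. No comparison of different expansions is needed.

## 0. Introduction: Dedekind symbols and their reconstruction

The classical Dedekind sums, which govern the modular behaviour of $\log\eta(z)$, define a function $d(p,q)$ of coprime integers, $p>0$, with the properties

$$
d(p,q+p)=d(p,q),\qquad d(p,q)-d(q,-p)=\frac{p^2+q^2-3pq+1}{12pq}\quad (q>0). \tag{0.1}
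$$

Sh. Fukuhara [Fu] asked which functions can replace the right hand side of the second equation. He characterized them by functional equations and recovered the symbol from such a *reciprocity function* by means of continued fractions. Yu. Manin ([Ma2], Theorem 1.8) extended this reconstruction to non-commutative groups of values.

Manin's proof, like Fukuhara's, begins by showing that a certain product does not depend on the chosen continued fraction. It relies on the theorem that any two expansions of a number are connected by moves of three types ([Mel], [KiMel]), and then examines each move. The related extension theorems of [MaMar] (Theorems 1.8 and 4.3) are proved by contracting loops of Farey segments. Jin, Tian and Zhou ([JTZ], sec. 3.2) treat a variant in which the pairs with $pq=0$ are omitted. They define the symbol by one distinguished expansion and check reciprocity on four ranges of $q/p$, in two of which they again use invariance under moves.

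Here the symbol is constructed first, and independence of the expansion is deduced from it. The key observation is that, for a periodic function, the reciprocity laws at $x$ and at $x/(x+1)$ together imply the law at $x+1$. For $x\ge0$ the point $x/(x+1)$ lies in $[0,1)$, where the law can be made to hold by definition. The proof uses neither moves, nor the Farey tessellation, nor a presentation of $PSL(2,\mathbf Z)$.

The other ingredients are familiar. Evaluating a periodic function from its reciprocity law by the Euclidean algorithm is classical; see e.g. [BeDr], sec. 2.2. Starting from one fixed expansion, and telescoping as in our Step 3, both occur in [JTZ]. Fundamental domains for a three-term functional equation were considered by Lewis and Zagier ([LeZ], Ch. III, sec. 2). What we add is the induction in Step 2, which replaces the whole analysis of moves.

Section 1 contains the statement and its complete proof. Section 2 draws two consequences: a description of all reciprocity functions, and a product formula for Manin's iterated integrals.

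## 1. Reconstruction of a symbol from its reciprocity function

**1.1. Notation.** Let $\mathbf G$ be any group, written multiplicatively, and let $W$ be the set of pairs $(p,q)$ of coprime integers. The next two definitions are those of [Ma2].

**1.2. Definition.** *A reciprocity function is a map $f:W\to\mathbf G$ such that*

$$
f(p,-q)=f(-p,q),\qquad f(p,q)f(-q,p)=1,\qquad f(p,p+q)f(p+q,q)=f(p,q).
$$

**1.3. Definition.** *A generalized Dedekind symbol with reciprocity function $f$ is a map $\mathcal D:W\to\mathbf G$ such that*

$$
\mathcal D(p,-q)=\mathcal D(-p,q),\qquad \mathcal D(p,q)=\mathcal D(p,q+p),\qquad \mathcal D(p,q)\mathcal D(q,-p)^{-1}=f(p,q).
$$

**1.4. Passage to one variable.** In each definition, the first condition says exactly that the function depends only on $x=q/p\in\mathbf P^1(\mathbf Q)$. We therefore write $f(x)$ and $\mathcal D(x)$, with the usual conventions $-1/0=\infty$, $-1/\infty=0$, $\infty+a=\infty$. The remaining conditions on $f$ become

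$$
f(x)\,f(-1/x)=1, \tag{1.1}
$$

$$
f(x)=f(x+1)\,f\Big(\frac{x}{x+1}\Big), \tag{1.2}
$$

and those on $\mathcal D$ become

$$
\mathcal D(x+1)=\mathcal D(x), \tag{1.3}
$$

$$
\mathcal D(x)=f(x)\,\mathcal D(-1/x). \tag{1.4}
$$

**1.5. Continued fractions.** Given arbitrary integers $a_0,\dots,a_n$, $n\ge0$, define points of $\mathbf P^1(\mathbf Q)$ by

$$
x_n=a_n,\qquad x_{i-1}=a_{i-1}-\frac1{x_i}\quad(1\le i\le n). \tag{1.5}
$$

We call the sequence a *presentation* of $x_0$ and write $x_0=\langle a_0,\dots,a_n\rangle$. Zero and negative $a_i$ are allowed, and so are infinite $x_i$. The $x_i$ are the fractions $q_i/p_i$ of [Ma2], sec. 1.7.

Every point has a presentation. Indeed, $\infty=\langle0,0\rangle$, and $a=\langle a\rangle$ for $a\in\mathbf Z$. If $0<x<1$, a presentation of $a+x$ is obtained by putting $a$ in front of a presentation of $-1/x$. The latter number has a smaller denominator, so induction applies.

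**1.6. Theorem** ([Ma2], Theorem 1.8). *Let $f$ be a $\mathbf G$-valued reciprocity function.*

*(i) For $q/p=\langle a_0,\dots,a_n\rangle$, the product*

$$
f(x_1)^{-1}f(x_2)^{-1}\cdots f(x_n)^{-1} \tag{1.6}
$$

*is the same for all presentations of $q/p$.*

*(ii) As a function of $(p,q)\in W$, this product is a generalized Dedekind symbol with reciprocity function $f$.*

**Proof.** We construct a solution $\mathcal D$ of (1.3) and (1.4), and then show that every product (1.6) equals $\mathcal D(q/p)$. This gives both assertions.

*STEP 1: construction.* Let $\mathcal D$ be the function of period $1$ on $\mathbf P^1(\mathbf Q)$ determined by

$$
\mathcal D(0):=1,\qquad \mathcal D(\infty):=f(0)^{-1},\qquad \mathcal D(x):=f(x)\,\mathcal D(-1/x)\quad(0<x<1). \tag{1.7}
$$

This is a definition by induction on the denominator. Each rational number has exactly one integer translate in $[0,1)$, with the same denominator, and for $0<x<1$ the denominator of $-1/x$ is smaller than that of $x$.

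By construction, (1.3) holds everywhere, and (1.4) holds for $0\le x<1$.

*STEP 2: reciprocity.* Suppose that (1.4) holds at a rational $x\ge0$, and put $y=x/(x+1)$. Then $0\le y<1$, so (1.4) holds at $y$ too. Since

$$
-\frac1y=-\frac1x-1,\qquad y=1-\frac1{x+1},
$$

periodicity gives $\mathcal D(-1/x)=\mathcal D(-1/y)$ and $\mathcal D(y)=\mathcal D(-1/(x+1))$, also when $x=0$. Using (1.2), we obtain

$$
\begin{aligned}
\mathcal D(x+1)=\mathcal D(x)&=f(x)\,\mathcal D(-1/x)\\
&=f(x+1)\,f(y)\,\mathcal D(-1/y)\\
&=f(x+1)\,\mathcal D(y)=f(x+1)\,\mathcal D\big(-1/(x+1)\big).
\end{aligned}
$$

This is (1.4) at $x+1$. By induction on the integer part, (1.4) holds for all rational $x\ge0$.

By (1.1), the equations (1.4) at $x$ and at $-1/x$ are equivalent. Hence (1.4) also holds at all negative rationals and at $\infty$.

*STEP 3: the product.* For any presentation (1.5), equations (1.3) and (1.4) give

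$$
\mathcal D(x_{i-1})=\mathcal D(-1/x_i)=f(x_i)^{-1}\,\mathcal D(x_i)\qquad(1\le i\le n).
$$

Since $x_n$ is an integer, $\mathcal D(x_n)=\mathcal D(0)$. Therefore

$$
\mathcal D(x_0)=f(x_1)^{-1}\cdots f(x_n)^{-1}\,\mathcal D(0). \tag{1.8}
$$

As $\mathcal D(0)=1$, the theorem is proved. $\square$

## 2. All reciprocity functions, and iterated integrals

The construction (1.7) involves the values of $f$ only on $I:=\mathbf Q\cap[0,1)$. These values turn out to be arbitrary, which explains why Step 1 required no compatibility check.

**2.1. Corollary.** *(i) Restriction to $I$ is a bijection from the set of reciprocity functions onto the set of all maps $I\to\mathbf G$.*

*(ii) The symbols with a given reciprocity function $f$ are exactly the functions $x\mapsto\mathcal D(x)c$, where $c\in\mathbf G$ and $\mathcal D$ is given by (1.7).*

**Proof.** (i) The restriction $f|_I$ determines $\mathcal D$ by (1.7), and $\mathcal D$ determines $f$ by (1.4). So restriction is injective.

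Next, for any periodic $\mathcal D$, the function $f(x):=\mathcal D(x)\mathcal D(-1/x)^{-1}$ is a reciprocity function (cf. [Ma2], 1.3.1). Indeed, (1.1) is clear, and with $y=x/(x+1)$ we have

$$
f(x+1)f(y)=\mathcal D(x)\mathcal D(y)^{-1}\cdot\mathcal D(y)\mathcal D(-1/x)^{-1}=f(x).
$$

Given $h:I\to\mathbf G$, define $\mathcal D$ by (1.7) with $h$ in place of $f$. Its reciprocity function restricts to $h$.

(ii) Multiplication on the right by a constant preserves (1.3) and (1.4). Conversely, (1.8) was derived from these two equations alone, so any solution $\mathcal D'$ equals $\mathcal D\cdot\mathcal D'(0)$. $\square$

**2.2. Iterated integrals.** We now turn to the basic example of [Ma2]. Let $\varphi_1,\dots,\varphi_r$ be cusp forms of even weight $w+2$ for $PSL(2,\mathbf Z)$. Let $\mathbf G$ be the group of complex power series with constant term $1$ in non-commuting variables $A_1,\dots,A_r$. Put

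$$
\Omega(p,q)=\sum_{j=1}^r A_j\,\varphi_j(z)\,(pz-q)^w\,dz .
$$

For such a form $\Omega$ and cusps $a,b$, let $J_b^a(\Omega)\in\mathbf G$ be the generating series of its iterated integrals from $b$ to $a$. We use two of its properties ([Ma1], sec. 1):

$$
J_b^a(\Omega)\,J_c^b(\Omega)=J_c^a(\Omega),\qquad J_{\gamma b}^{\gamma a}(\Omega)=J_b^a(\gamma^*\Omega)\quad\text{for }\gamma\in PSL(2,\mathbf Z). \tag{2.1}
$$

**2.3. Proposition** (cf. [Ma2], Theorem 2.2). *The function $\mathcal J(p,q):=J_{q/p}^{\infty}(\Omega(p,q))$ is a generalized Dedekind symbol with reciprocity function $f(p,q):=J_0^{\infty}(\Omega(p,q))$. For every presentation (1.5) of $q/p$,*

$$
\mathcal J(p,q)=f(x_1)^{-1}\cdots f(x_n)^{-1}f(0). \tag{2.2}
$$

**Proof.** Since $w$ is even, $\Omega(p,q)$ depends only on $q/p$. We use the same two substitutions as [Ma2]. By modularity, $\Omega(p,q)$ is the pullback of $\Omega(p,q+p)$ under $z\mapsto z+1$, and the pullback of $\Omega(q,-p)$ under $z\mapsto-1/z$. Hence (2.1) gives

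$$
\mathcal J(p,q+p)=\mathcal J(p,q),\qquad f(p,q)\,\mathcal J(q,-p)=J_0^\infty(\Omega(p,q))\,J_{q/p}^0(\Omega(p,q))=\mathcal J(p,q).
$$

These are (1.3) and (1.4). By the computation in the proof of 2.1(i), $f$ is then automatically a reciprocity function. Finally, $\mathcal J(0)=f(0)$, so (2.2) is an instance of (1.8). $\square$

*Remark.* Manin credits the integral formula for this symbol to Fukuhara. In formula (2.2) of the arXiv version of [Ma2], its lower limit is printed as $p/q$; the proof given there uses $q/p$, as we do.
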